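\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{LEM}[TEO]{Lemma}
\theoremstyle{definition}
\newtheorem{REM}[TEO]{Remark}

\newcommand\OO{{\mathcal O}}
\newcommand\Co{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}

\begin{document}

\title[Second gaussian map and triple points]{Second gaussian map for Prym-canonical line bundles and triple points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of the theorem of Colombo and Frediani that the second gaussian map of a general Prym-canonical curve of genus $g\geq 20$ is surjective. By degenerating to a hyperelliptic curve with its Weierstrass points glued in pairs, we reduce it to counting plane curves of degree $g-6$ with $g$ general triple points.
\end{abstract}

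\maketitle

\setlength{\parskip}{.1 in}

\section{Introduction}

Let ${\mathcal R}_g$ be the moduli space of pairs $[C,A]$ formed by a smooth complex projective curve of genus $g$ and a line bundle of order exactly two on it. Such a pair determines a connected unramified double covering $\tilde C\to C$, and taking its Prym variety defines the Prym map ${\mathcal R}_g\to{\mathcal A}_{g-1}$. Where this map is an immersion, its conormal space is the space $I_2(K_C\otimes A)$ of quadrics through the Prym-canonical curve. Extending a result of \cite{cpt} on the period map, Colombo and Frediani \cite{cf} showed that the second fundamental form, followed by multiplication of sections, is a constant multiple of the second gaussian map
$$\mu_A: I_2(K_C\otimes A)\longrightarrow H^0(K_C^{\otimes 4}).$$

The main theorem of \cite{cf} says that \emph{$\mu_A$ is surjective for general $[C,A]\in{\mathcal R}_g$ whenever $g\geq 20$}. Its proof adapts the degeneration to binary curves which Calabri, Ciliberto and Miranda \cite{ccm} had used for the canonical bundle. It determines the quadrics through a Prym-canonical binary curve, treats separately the torsion and the torsion free part of the limit map, and runs an induction on $g$. Both the case $g=20$ and the inductive step rely on Maple. Binary curves were later applied to the first gaussian map of $K_C\otimes A$ in \cite{bf}. Faro and Spelta \cite{fs} proved surjectivity of gaussian maps of any order for sufficiently positive curves on unnodal Enriques surfaces, which gives examples only in high genus.

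Here we give a different proof for the whole range $g\geq 20$ (Theorem \ref{main}). We let $\tilde C$ degenerate to a hyperelliptic curve of genus $g-1$ whose $2g$ Weierstrass points are glued in pairs, and we follow only the kernel of $\mu_A$, so no gaussian map on a singular curve is needed. A limit of elements of the kernel is a curve of degree $g-6$ in the plane ${\rm Sym}^2{\mathbb P}^1$. The key observation is that each of the $g$ nodes forces a triple point on this curve. It then suffices to see that $g$ general triple points impose independent conditions in degree $g-6$. For $g=20$ this says that no plane curve of degree $14$ has $20$ general triple points: there are $120$ coefficients and $120$ conditions.

Section 2 describes the kernel of $\mu_A$ by a vanishing condition on $\tilde C\times\tilde C$. In Section 3 we reduce the theorem to a bound on this kernel and construct the degeneration. In Section 4 we find the triple points. In Section 5 we count the conditions they impose and conclude.

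Several ingredients come from earlier work. The limit covering is one of Beauville's admissible coverings \cite{b}. Quadrics through a Prym-canonical curve are treated as forms on $\tilde C\times\tilde C$, for instance, in \cite{iz}. Ciliberto and Kouvidakis \cite{ck} used rational nodal curves to relate the symmetric square of a general curve to plane curves with $g$ multiple points. The independence of the triple points is a special case of a theorem of Hirschowitz \cite{hi}, of which a toric proof is given in \cite{dt}. We prove the case we need in full, by Dumnicki's method of cutting diagrams \cite{du}. No result of \cite{cf} or \cite{ccm} is used.

\section{The 2nd gaussian map}

\subsection{Local description}
Let $[C,A]\in{\mathcal R}_g$, let $\tilde C\to C$ be the associated covering and let $\iota$ be its involution. We identify $H^0(K_C\otimes A)$ with the space $H^0(K_{\tilde C})^-$ of anti-invariant holomorphic forms, which has dimension $g-1$. Choose a basis $\{\omega_j\}$, with $\omega_j=f_j(z)\,dz$ in a local coordinate. A symmetric tensor
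$$Q=\sum_{j,k}s_{jk}\,\omega_j\otimes\omega_k,\qquad s_{jk}=s_{kj},$$
lies in the kernel $I_2(K_C\otimes A)$ of the multiplication $S^2H^0(K_C\otimes A)\to H^0(K_C^{\otimes2})$ when $\sum s_{jk}f_jf_k=0$. In that case
\begin{equation}\label{mu}
\mu_A(Q)=\sum_{j,k}s_{jk}f_j''f_k\,(dz)^4=-\sum_{j,k}s_{jk}f_j'f_k'\,(dz)^4 .
\end{equation}

\subsection{The kernel}
We can also regard $Q$ as a section of $K_{\tilde C}\boxtimes K_{\tilde C}$ on $\tilde C\times\tilde C$. Throughout, ``vanishes to order $n$'' means to order at least $n$.

\begin{LEM}\label{kernel}
Let $U\subset\tilde C$ be any coordinate disc. A tensor $Q\in S^2H^0(K_C\otimes A)$ belongs to $\ker\mu_A$ if and only if it vanishes to order $4$ along the diagonal of $U\times U$. In that case it vanishes to order $4$ along the whole diagonal of $\tilde C\times\tilde C$ and along the graph of $\iota$.
\end{LEM}

\begin{proof}
By symmetry $\sum s_{jk}f_j(z+h)f_k(z-h)$ is even in $h$, so its Taylor expansion is
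$$\sum s_{jk}f_jf_k+h^2\sum s_{jk}(f_j''f_k-f_j'f_k')+O(h^4).$$
By \eqref{mu} and the identity theorem, the two coefficients shown vanish on $U$ exactly when $Q\in I_2(K_C\otimes A)$ and $\mu_A(Q)=0$. This condition does not depend on $U$. Finally, $1\times\iota$ exchanges the diagonal with the graph of $\iota$ and sends $Q$ to $-Q$.
\end{proof}

\section{The degeneration}

\subsection{Strategy of the proof}
It is enough to find one pair for which the kernel is small.

\begin{LEM}\label{count}
Let $g\geq20$, and suppose that some $[C,A]\in{\mathcal R}_g$ satisfies
\begin{equation}\label{bound}
\dim\ker\mu_A\leq\binom{g-4}{2}-6g .
\end{equation}
Then $\mu_A$ is surjective at the general point of ${\mathcal R}_g$.
\end{LEM}

\begin{proof}
Put $L=K_C\otimes A$ and let $\Delta\subset C\times C$ be the diagonal. By Lemma \ref{kernel}, $\ker\mu_A$ is the kernel of the restriction $S^2H^0(L)\to H^0((L\boxtimes L)|_{4\Delta})$. The sheaf on the right is filtered with quotients $K_C^{\otimes n}$, $2\le n\le5$, which have no $H^1$. So in families this restriction is a map of vector bundles, and \eqref{bound} is a Zariski open condition. Since ${\mathcal R}_g$ is irreducible (see \cite{b}), \eqref{bound} holds at the general point. There
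$${\rm rk}\,\mu_A\geq\binom g2-(3g-3)-\binom{g-4}{2}+6g=7g-7=h^0(K_C^{\otimes4}).\qedhere$$
\end{proof}

\subsection{Construction of the family}\label{family}
Let $g\geq 6$ and let $a_1,b_1,\dots,a_g,b_g$ be distinct complex numbers. Consider the smooth projective hyperelliptic curve of genus $g-1$
$$H:\quad w^2=\prod_{i=1}^g(z-a_i)(z-b_i),\qquad \iota(z,w)=(z,-w).$$
Its holomorphic forms are the $p(z)\,dz/w$ with $\deg p\leq g-2$, and they are all anti-invariant. At the $2g$ fixed points of $\iota$ take local coordinates $u_i,v_i$ with
$$z=a_i+u_i^2,\qquad z=b_i+v_i^2 .$$
The involution changes the sign of each of them. Let $X_0$ be the nodal curve, of arithmetic genus $2g-1$, obtained by identifying the points $u_i=0$ and $v_i=0$ for every $i$.

We smooth $X_0$ by the usual plumbing. Choose $\rho>0$ so that the $2g$ discs $|u_i|<\rho$, $|v_i|<\rho$ have disjoint closures, and let $D=\{|t|<\rho^2\}$. Remove from $H\times D$ the sets $|u_i|\leq|t|/\rho$ and $|v_i|\leq|t|/\rho$. For each $i$ glue in a bidisc $\{|u|,|v|<\rho\}$, identifying $(u,v)$ with the point $u_i=u$, $t=uv$ when $u\neq0$, and with the point $v_i=v$, $t=uv$ when $v\neq0$. This gives a proper flat family $f:{\mathcal X}\to D$ with central fibre $X_0$, whose other fibres $X_t$ are smooth and connected of genus $2g-1$. The involution extends to ${\mathcal X}$. On each bidisc
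$$f(u,v)=uv,\qquad \iota(u,v)=(-u,-v),$$
and the relative dualizing sheaf $\omega_f$ is generated by $\xi=du/u=-dv/v$.

The only fixed points of $\iota$ on ${\mathcal X}$ are the nodes of $X_0$. Hence for $t\neq0$ the covering $X_t\to C_t:=X_t/\iota$ is unramified and defines a point $[C_t,A_t]\in{\mathcal R}_g$.

Since $h^0(\omega_{X_t})=2g-1$ for all $t$, the sheaf $f_*\omega_f$ is a vector bundle with fibres $H^0(\omega_{X_t})$. Let $E$ be its anti-invariant summand. For $t\ne0$ we have $E_t=H^0(K_{C_t}\otimes A_t)$, so $E$ has rank $g-1$. The fibre $E_0$ contains $H^0(K_H)$, which has the same dimension, so
\begin{equation}\label{E0}
E_0=\{p(z)\,dz/w\ :\ \deg p\leq g-2\}.
\end{equation}

We fix a holomorphic frame $\omega_1,\dots,\omega_{g-1}$ of $E$. We also fix a small disc $U\subset H$, away from the $2g$ discs above, on which $z$ is a coordinate. Thus $U\times D\subset{\mathcal X}$.

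\section{Quadrics}

For points $p_1,\dots,p_n\in\Co^2$, denote by ${\mathcal L}_d(3p_1,\dots,3p_n)$ the vector space of polynomials of degree at most $d$ in two variables which vanish to order $3$ at every $p_i$. In this section we keep the family of \ref{family} and set
$$p_i=(a_i+b_i,\,a_ib_i),\qquad i=1,\dots,g.$$

\begin{LEM}\label{triple}
Let $Q_t=\sum s_{jk}(t)\,\omega_j\otimes\omega_k$ be a holomorphic section of $S^2E$ near $t=0$, with $Q_t\in\ker\mu_{A_t}$ for $t\neq0$. Then
$$Q_0=(z-z')^4\,F(z+z',zz')\,\frac{dz}{w}\boxtimes\frac{dz'}{w'}\qquad\text{with }F\in{\mathcal L}_{g-6}(3p_1,\dots,3p_g),$$
where primes denote coordinates on the second factor.
\end{LEM}

\begin{proof}
By \eqref{E0}, $Q_0=P(z,z')\,\frac{dz}{w}\boxtimes\frac{dz'}{w'}$ for a symmetric polynomial $P$ of degree at most $g-2$ in each variable. By Lemma \ref{kernel} and continuity, $Q_0$ vanishes to order $4$ along the diagonal of $U\times U$, so $(z-z')^4$ divides $P$. The quotient is symmetric, hence of the form $F(z+z',zz')$. Its degree in $z$ equals the total degree of $F$, so $\deg F\leq g-6$. As $a_i\neq b_i$, the map $(z,z')\mapsto(z+z',zz')$ is a local isomorphism at $(a_i,b_i)$, and $z-z'$ is a unit there. It remains to prove that $P$ vanishes to order $3$ at $(a_i,b_i)$.

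On the $i$-th bidisc write $\omega_j=\phi_j(u,v)\,\xi$. At a pair of points $(u,v)$, $(u',v')$ with $uv=u'v'=t$ we have $Q_t=q\cdot\xi\boxtimes\xi$, where $q$ is the convergent power series
$$q(u,v,u',v')=\sum_{j,k}s_{jk}(uv)\,\phi_j(u,v)\,\phi_k(u',v').$$
The points $(x,\lambda y)$ and $(\lambda x,y)$ always lie on the same fibre, namely $t=\lambda xy$. For $|\lambda|<2$ and small $x,y$, put
$$G(x,y,\lambda):=q(x,\lambda y,\lambda x,y)=\sum_{m,n\geq0}c_{mn}(\lambda)\,x^my^n .$$
Substituting in each monomial of $q$, we see that $c_{mn}$ is a polynomial of degree at most $m+n$.

On a fibre with $t\neq0$ the function $u$ is a coordinate. The diagonal is $u'=u$ and the graph of $\iota$ is $u'=-u$. By Lemma \ref{kernel}, on the locus $t\ne0$ the holomorphic function $q(u,t/u,u',t/u')$ of $(t,u,u')$ is therefore divisible by $((u')^2-u^2)^4$. Under our substitution this factor becomes $x^8(\lambda^2-1)^4$. So, for all small $x,y\neq0$, the function $G$ vanishes to order $4$ at $\lambda=1$ and at $\lambda=-1$. Hence every $c_{mn}$ is divisible by $(\lambda^2-1)^4$, and comparing degrees gives
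$$c_{mn}=0\qquad\text{for }m+n<8 .$$

Now set $\lambda=0$. The points $(x,0)$ and $(0,y)$ run through the two branches of the node, where $z=a_i+x^2$ and $z'=b_i+y^2$. The form $dz/w$ is regular and non-zero at the Weierstrass points of $H$. Up to units it thus equals $x\xi$ on the first branch and $y\xi$ on the second, and
$$G(x,y,0)=(\text{unit})\cdot xy\,P(a_i+x^2,\,b_i+y^2).$$
The left side vanishes to order $8$ at the origin. So $2+2\,{\rm mult}_{(a_i,b_i)}P\geq8$, as required.
\end{proof}

\begin{PROP}\label{limit}
For all sufficiently small $t\neq0$,
$$\dim\ker\mu_{A_t}\leq\dim{\mathcal L}_{g-6}(3p_1,\dots,3p_g).$$
\end{PROP}

\begin{proof}
The vanishing of $\sum s_{jk}\,\omega_j\otimes\omega_k$ to order $4$ along the diagonal of $U\times U$ is a system of linear equations in the $s_{jk}$, with coefficients holomorphic in $t\in D$. For $t\neq0$ it defines $\ker\mu_{A_t}$, by Lemma \ref{kernel}. Its solutions over the discrete valuation ring $\Co\{t\}$ form a saturated submodule of $\Co\{t\}^{\binom g2}$, hence a direct summand, of some rank $r$.

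The system has a minor of order $\binom g2-r$ which is not identically zero, so $\dim\ker\mu_{A_t}\leq r$ for small $t\neq0$. On the other hand, a basis of the summand consists of $r$ sections as in Lemma \ref{triple} whose values at $t=0$ are linearly independent. They give $r$ independent elements of ${\mathcal L}_{g-6}(3p_1,\dots,3p_g)$.
\end{proof}

\section{Surjectivity}

\subsection{Triple points in the plane}
For a finite set $S\subset\Z^2$, let $V_S$ be the span of the monomials $x^e=x_1^{e_1}x_2^{e_2}$, $e\in S$. Let $N(S)$ be the largest cardinality of a set $Z\subset(\Co^*)^2$ such that triple points at $Z$ impose independent conditions on $V_S$, that is, such that
\begin{equation}\label{jets}
V_S\longrightarrow\bigoplus_{p\in Z}\OO_p/{\mathfrak m}_p^3\cong\Co^{6|Z|}
\end{equation}
is onto. Enlarging $S$ does not decrease $N(S)$. Translating $S$ or replacing it by $-S$ does not change $N(S)$, because monomials are units on the torus and inversion is an automorphism of it.

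The next lemma is a form of Dumnicki's cutting principle. Its use on blocks made of two triangles also comes from \cite{du}.

\begin{LEM}\label{cut}
If $S'$ and $S''$ lie strictly on opposite sides of a line, then $N(S'\cup S'')\geq N(S')+N(S'')$.
\end{LEM}

\begin{proof}
Choose $\ell(e)=\alpha e_1+\beta e_2+\gamma$ with integer coefficients, positive on $S'$ and negative on $S''$. As coordinates on $\OO_p/{\mathfrak m}_p^3$ use the values at $p$ of the derivatives $(x_1\partial_1)^m(x_2\partial_2)^n$, $m+n\leq2$. The matrix of \eqref{jets} then has the entry $e_1^me_2^n\,p^e$ in row $(p,m,n)$ and column $e$.

Let $Z'$ and $Z''$ realize $N(S')$ and $N(S'')$. After discarding some elements of $S'$ and $S''$, the corresponding matrices $M'$ and $M''$ are square and invertible. Move $Z''$ by $(x_1,x_2)\mapsto(\epsilon^\alpha x_1,\epsilon^\beta x_2)$ and multiply its rows by $\epsilon^\gamma$. In these rows, column $e$ is thereby multiplied by $\epsilon^{\ell(e)}$. So the matrix for all the points and all the monomials is
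$$\begin{pmatrix}M'&B'\\ B''\Lambda'&M''\Lambda''\end{pmatrix}
=\begin{pmatrix}M'&B'(\Lambda'')^{-1}\\ B''\Lambda'&M''\end{pmatrix}
\begin{pmatrix}1&0\\0&\Lambda''\end{pmatrix}.$$
Here $B',B''$ do not depend on $\epsilon$, and $\Lambda',\Lambda''$ are diagonal with entries $\epsilon^{\ell(e)}$, for $e\in S'$ and $e\in S''$ respectively. Both $\Lambda'$ and $(\Lambda'')^{-1}$ tend to zero with $\epsilon$. Hence the matrix is invertible for small $\epsilon\neq0$.
\end{proof}

\begin{PROP}\label{plane}
If $g\geq20$ and $p_1,\dots,p_g\in\Co^2$ are general, then
$$\dim{\mathcal L}_{g-6}(3p_1,\dots,3p_g)=\binom{g-4}{2}-6g .$$
\end{PROP}

\begin{proof}
Let $T_d=\{e\in\Z^2_{\geq0}:e_1+e_2\leq d\}$ and $N_d=N(T_d)$. Surjectivity of \eqref{jets} is an open condition on the points and passes to subsets of $Z$. Since $|T_{g-6}|=\binom{g-4}2$, it suffices to show that $N_d\geq d+6$ for $d\geq14$.

Clearly $N_2=1$. Next, $N_7=6$. Indeed, take six general points. The six conics through five of them are smooth and distinct. A septic with triple points at all six would contain each of these conics by B\'ezout's theorem, since $3\cdot5>2\cdot7$, and this is impossible in degree $7$. So \eqref{jets} is injective, hence bijective, as $|T_7|=36$.

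Now let $\{h,k\}=\{3,4\}$ and $r\geq1$. We claim that
\begin{equation}\label{step}
N_d\geq N_{d-h}+2r+1\qquad\text{if }d\geq kr+2 .
\end{equation}
A horizontal line cuts $T_d$ into a translate of $T_{d-h}$ and the strip formed by the lowest $h$ rows. The strip contains $r$ consecutive translates of the rectangle $\{0,\dots,k-1\}\times\{0,\dots,h-1\}$, followed by $(kr,0)+T_2$, and these pieces are separated by vertical lines. The line $e_1+e_2=5/2$ cuts the rectangle into $T_2$ and a translate of $-T_2$. So \eqref{step} follows from Lemma \ref{cut} and $N_2=1$. Here are the strips for $(d,h,r)=(11,4,3)$ and $(14,3,3)$, each lattice point being marked with the number of its triangle:
\begin{verbatim}
    2 2 2 4 4 4 6 6 6
    1 2 2 3 4 4 5 6 6 7          1 2 2 2 3 4 4 4 5 6 6 6 7
    1 1 2 3 3 4 5 5 6 7 7        1 1 2 2 3 3 4 4 5 5 6 6 7 7
    1 1 1 3 3 3 5 5 5 7 7 7      1 1 1 2 3 3 3 4 5 5 5 6 7 7 7
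\end{verbatim}
These two cases of \eqref{step}, together with $(d,h,r)=(15,4,4)$, give
$$N_{11}\geq6+7=13,\qquad N_{14}\geq13+7=20,\qquad N_{16}\geq N_{15}\geq13+9=22 .$$
This settles $d=14,15,16$. For $d\geq17$, \eqref{step} with $h=3$, $r=1$ gives $N_d\geq N_{d-3}+3$, and we conclude by induction.
\end{proof}

\subsection{Proof of surjectivity}

\begin{TEO}\label{main}
For every $g\geq20$ and general $[C,A]\in{\mathcal R}_g$, the second gaussian map $\mu_A:I_2(K_C\otimes A)\to H^0(K_C^{\otimes4})$ is surjective.
\end{TEO}

\begin{proof}
Choose $a_1,b_1,\dots,a_g,b_g$ general. The map $(a,b)\mapsto(a+b,ab)$ is onto $\Co^2$, so the points $p_i=(a_i+b_i,a_ib_i)$ are general too. By Propositions \ref{limit} and \ref{plane}, the pair $[C_t,A_t]$ constructed in \ref{family} satisfies \eqref{bound} for small $t\neq0$. Lemma \ref{count} finishes the proof.
\end{proof}

\begin{REM}
Proposition \ref{limit} holds for all $g\geq6$. By the theorem of Hirschowitz \cite{hi}, for $n\geq6$ general points the space ${\mathcal L}_d(3p_1,\dots,3p_n)$ has dimension $\max\{0,\binom{d+2}2-6n\}$. Since $\binom{g-4}2-6g=(g-1)(g-20)/2$, the same degeneration shows that $\mu_A$ is injective for general $[C,A]$ when $6\leq g\leq20$.
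\end{REM}

\end{document}
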